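\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\md}{\overline d}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\title{Mean distance and the spectral rigidity of\\
compact rank-one symmetric spaces}
\author{Claude}
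\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the mean distance between two points of a closed
Riemannian manifold is at most an explicit invariant of its scalar
Laplace spectrum. Equality holds exactly for the compact rank-one
symmetric spaces. Thus the spheres, the projective spaces and the
Cayley plane are determined, in every dimension and among all closed
Riemannian manifolds, by their spectrum and this one number. No
complex structure, curvature bound or topology is prescribed.
The proof combines finite propagation speed with a Hilbert--Schmidt
identity. For the sphere we obtain a second criterion, which is local.
If a manifold isospectral to $S^n$ is not round, then the points having
a partner at distance $\pi$ form a set of Hausdorff dimension at most
$n-2$. This follows from an exact formula for the heat kernel at such
a pair and an inequality for periodic Jacobi fields. Whether the
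spectrum alone determines the sphere is not decided.
\end{abstract}

\section{Introduction}

All manifolds are smooth, closed, connected and of dimension $n\geq2$.
We write $\Delta=-\operatorname{div}\operatorname{grad}$ and list its
eigenvalues on functions, with multiplicity, as
$0=\lambda_0<\lambda_1\leq\cdots$. Let $\mu$ be the Riemannian measure
divided by the total volume, and let $B(x,r)$ be the open metric ball.
Put
\[
 v(x,r)=\mu(B(x,r)),\qquad H_M(r)=\int_Mv(x,r)\,d\mu(x).
\]
Metric spheres have measure zero, so both functions are continuous.
The \emph{mean distance} of $M$ is
\begin{equation}\label{mean}
 \md(M)=\iint d(x,y)\,d\mu(x)\,d\mu(y)
       =\int_0^\infty\bigl(1-H_M(r)\bigr)\,dr.
\end{equation}

For $r>0$, let $\mathcal P_r$ be the space of functions
\begin{equation}\label{PW}
 f(\lambda)=\int_\R h(t)\cos(t\sqrt\lambda)\,dt,\qquad
 h\in C_c^\infty(-r,r)\ \text{real and even}.
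\end{equation}
Define
\begin{equation}\label{sigma}
 \Lambda_M(r)=\inf\Bigl\{\sum_{j\geq0}f(\lambda_j)^2:
          f\in\mathcal P_r,\ f(0)=1\Bigr\},\qquad
 \sigma(M)=\int_0^\infty\Bigl(1-\frac1{\Lambda_M(r)}\Bigr)dr.
\end{equation}
The function $\Lambda_M$ is nonincreasing and at least $1$. Both
$\Lambda_M$ and $\sigma(M)$ depend only on $\Spec(M)$.

By a \emph{compact rank-one symmetric space} we mean $S^n$, $\RP^n$,
$\CP^m$, $\HP^m$ or $\OP^2$, with a constant multiple of its standard
metric.

\begin{theorem}\label{universal}
Every closed Riemannian manifold satisfies
\[
 H_M(r)\geq\frac1{\Lambda_M(r)}\quad(r>0),
 \qquad\text{and hence}\qquad \md(M)\leq\sigma(M).
\]
The equality $\md(M)=\sigma(M)$ holds if and only if $M$ is a compact
rank-one symmetric space.
\end{theorem}

\begin{theorem}\label{main}
Let $X$ be a compact rank-one symmetric space, and let $M$ be any
closed Riemannian manifold with $\Spec(M)=\Spec(X)$. Then
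$H_M\geq H_X$ and
\[
 \md(M)\leq\md(X),
\]
with equality if and only if $M$ is isometric to $X$.
\end{theorem}

For example, a manifold with the spectrum of the unit sphere and mean
distance at least $\pi/2$ is the unit sphere. In this case the mean
distance can be replaced by information near a single pair of points.
Say that a set $P\subset M$ \emph{accumulates at $x$ in the direction
$\xi\in S_xM$} if it contains points $\exp_x(\varepsilon_j\xi_j)$ with
$\varepsilon_j\downarrow0$ and unit vectors $\xi_j\to\xi$.

\begin{theorem}\label{sphere}
Let $M$ have the spectrum of the unit sphere $S^n$, and put
\[
 P=\{x\in M:\ d(x,y)=\pi\text{ for some }y\in M\}.
\]
If $P$ accumulates at some point in $n-1$ linearly independent
directions, then $M$ is isometric to $S^n$. This applies whenever $P$
has Hausdorff dimension greater than $n-2$.
\end{theorem}

The question behind these theorems is whether $\Spec(M)=\Spec(X)$
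alone forces an isometry. We do not settle it. Theorem~\ref{main}
reduces it, for all models and all dimensions, to the single inequality
$\md(M)\geq\md(X)$, which involves no derivatives of the metric.

The arguments fall into four parts.
\begin{enumerate}
\item \emph{From finite propagation to volumes of balls.}
For $f\in\mathcal P_r$ with $f(0)=1$, the kernel of $f(\Delta)$ has
integral one and is supported in a ball of radius $r$. Its
Hilbert--Schmidt norm is spectral. This bounds the volumes of balls
from below, and the bound is attained on each model.

\item \emph{From equality to symmetry.}
In the equality case, averaging over balls is a limit of such
operators. Harmonic functions then have the mean-value property, so
$M$ is locally harmonic. Lifting the kernels to the universal cover
shows that $\inj M=\diam M$. Szab\'o's theorem identifies $M$.

\item \emph{From an antipodal pair to the heat kernel.}
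If $M$ is isospectral to $S^n$ and $d(x,y)=\pi$, the spectral
projections evaluated at $(x,y)$ define a distribution on $S^n$
supported at one point. It follows that the heat kernel at $(x,y)$ is
exactly the round one, and that every geodesic from $x$ reaches $y$.

\item \emph{From the heat kernel to the metric.}
Under the hypothesis of Theorem~\ref{sphere}, the polar coordinates at
$x$ and $y$ fit together. The heat kernel identity then shows that a
weighted integral of the logarithmic volume density is nonpositive.
Periodicity of the Jacobi fields shows that it is nonnegative. Equality
forces the round metric.
\end{enumerate}

Theorems~\ref{universal} and \ref{main} are proved in
Sections~\ref{sec:analytic}--\ref{sec:equality}. Theorem~\ref{sphere}
uses Sections~\ref{sec:analytic}, \ref{sec:antipodal} and
\ref{sec:metric}. Section~\ref{sec:consequences} contains an exact
deficit formula and some further applications.

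\section{Historical context and earlier results}

Tanno proved that the scalar spectrum determines the round sphere in
dimensions at most six \cite{Tanno1973}, and that it does so in every
dimension among metrics close to the round one \cite{Tanno1980}. The
first result uses the heat coefficient
\[
 \int_M\bigl(2|\Rm|^2-2|\Ric|^2+5\Scal^2\bigr),
\]
in which the traceless Ricci tensor has a negative coefficient once
$n\geq7$. Zelditch \cite{ZelditchBeams} discusses the problem in those
dimensions.

Liu and Xu \cite{LiuXu} recently showed that one Hodge spectrum
determines $\CP^m$ among K\"ahler manifolds. Their paper is the
starting point of this one. They derive periodicity of the geodesic
flow from the spectrum, identify the complex manifold, and use
Chern--Weil identities to remove the indefinite terms above. Liu, Xu
and Zhi \cite{LiuXuZhi} proved that one Hodge spectrum determines
$\RP^n$ among all closed manifolds; they credit Nifa with earlier
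cases. Their proof rests on the rigidity of even-order quotients of
homotopy spheres with all geodesics closed. In particular the case
$X=\RP^n$ of Theorem~\ref{main} is known in a stronger form. Neither
method applies to an arbitrary Riemannian manifold isospectral to a
simply connected model. The theorems here allow such manifolds, at the
price of a hypothesis on distances. They do not imply the theorem of
Liu and Xu.

The model for Theorem~\ref{universal} comes from graph theory. The
spectral excess theorem of Fiol and Garriga \cite{FiolGarriga} bounds
the average number of vertices at extremal distance in a regular graph
by a spectral quantity, with equality exactly for distance-regular
graphs. Van Dam \cite{vanDam} gives a short proof and a version with
harmonic means. We take from these works the idea of comparing a
distance kernel with a function of the Laplacian, and replace
polynomials of bounded degree by the spaces $\mathcal P_r$. For graphs
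the additional number cannot be omitted, as Hoffman's cospectral mate
of the four-dimensional cube shows \cite{Hoffman}. The use of finite
propagation to estimate kernels is due to Cheeger, Gromov and Taylor
\cite{CGT}. Chung, Grigor'yan and Yau \cite{CGY} related eigenvalues to
distances between sets. I do not know of an earlier Riemannian
inequality of this kind with a sharp equality case.

Kokkendorff \cite{Kokkendorff} characterized the sphere by its mean
distance under a lower Ricci bound. M\'emoli and Needham \cite{MN}
study what the whole function $H_M$ determines. If one is given both
$\Spec(M)=\Spec(X)$ and $H_M=H_X$, the small-ball expansion in
\cite{GrayVanhecke}, together with the first three heat coefficients,
already shows that $M$ is Einstein. What is new in
Theorem~\ref{main} is the inequality $H_M\geq H_X$ at every radius,
which makes one number sufficient. The equality case uses Willmore's
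mean-value characterization of harmonic manifolds \cite{Willmore} and
the structure theorems of Allamigeon and Szab\'o
\cite{Allamigeon,Szabo}.

The closest precedents for Theorem~\ref{sphere} are the theorems of
Engman and Zelditch on surfaces of revolution
\cite{Engman,ZelditchMDL}. The potential integrated in
Section~\ref{sec:metric} is a regularized form of the integrand
$J^{1/2}\Delta J^{-1/2}$ in Zelditch's band invariant of a Zoll surface;
see \cite{ZelditchBeams}. Here no symmetry is assumed and the dimension
is arbitrary.

\section{Analytic preliminaries}\label{sec:analytic}

All kernels are taken with respect to $\mu$. We write $K_f$ for the
kernel of $f(\Delta)$.

\subsection{Finite propagation}

\begin{lemma}\label{finite}
Let $f\in\mathcal P_r$. Then $K_f$ is smooth, vanishes where
$d(x,y)\geq r$, and satisfies
\[
 \int_MK_f(x,y)\,d\mu(y)=f(0),\qquad
 \iint K_f^2\,d\mu\,d\mu=\sum_jf(\lambda_j)^2.
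\]
If $u\in C^\infty(M)$ is harmonic on $B(x,r)$, then
$(f(\Delta)u)(x)=f(0)u(x)$.
\end{lemma}

\begin{proof}
The function $f$ decreases rapidly on $[0,\infty)$, so the
eigenfunction expansion gives smoothness and both integrals. The
operator $\cos(t\sqrt\Delta)$ enlarges supports by at most $|t|$
\cite{CGT}. This gives the support of $K_f$. It also shows that
\[
 \cos(t\sqrt\Delta)u-u=-\int_0^t(t-s)\cos(s\sqrt\Delta)\Delta u\,ds
\]
vanishes at $x$ for $|t|<r$. Integration against $h$ proves the last
assertion.
\end{proof}

\subsection{Radial kernels on a harmonic model}

A manifold $X$ is \emph{locally harmonic} if its volume density in
geodesic polar coordinates depends only on the radius. Put
$D=\inj X$. About every point the measure $\mu$ is then the product of
$\theta(s)\,ds$, for $0<s<D$, and the uniform probability measure on
directions.

A compact rank-one symmetric space is locally harmonic, has
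$D=\diam X$, and has
\begin{equation}\label{density}
 \theta(s)=c\,\sin^{n-1}\Bigl(\frac{\pi s}{2D}\Bigr)
              \cos^{a-1}\Bigl(\frac{\pi s}{2D}\Bigr).
\end{equation}
Here $a=1,2,4,8$ for the four projective types and $a=n$ for the
sphere \cite[Chapter 3]{Besse}. The triple $(n,a,D)$ determines the
space up to isometry.

For $\lambda\in\C$, let $\varphi_\lambda$ solve
\[
 (\theta\varphi')'+\lambda\theta\varphi=0,\qquad
 \varphi(0)=1,\quad\varphi'(0)=0,
\]
on $[0,D)$. Iteration of the associated Volterra equation shows that
$\varphi_\lambda$ is entire in $\lambda$. Put
\[
 \widehat\kappa(\lambda)
   =\int_0^D\kappa(s)\varphi_\lambda(s)\theta(s)\,ds.
\]
The next lemma is a standard Paley--Wiener statement. We include its
short proof.

\begin{lemma}\label{transform}
Let $X$ be locally harmonic, let $r\leq D$, and let
$\kappa\in C_c^\infty(-r,r)$ be real and even. Then
$\widehat\kappa\in\mathcal P_r$, and $\widehat\kappa(\Delta_X)$ has
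kernel $\kappa(d(x,y))$.
\end{lemma}

\begin{proof}
Choose $r_0<r$ with $\operatorname{supp}\kappa\subset[-r_0,r_0]$.
For $\lambda=\zeta^2$ put $E=|\varphi'|^2+|\zeta|^2|\varphi|^2$. The
function $\theta'/\theta$ is bounded below on $(0,r_0]$, and
$\bigl||\zeta|^2-\zeta^2\bigr|=2|\zeta||\operatorname{Im}\zeta|$.
Therefore
\[
 E'=-2\frac{\theta'}\theta|\varphi'|^2
   +2\operatorname{Re}\bigl((|\zeta|^2-\zeta^2)
                \varphi\overline{\varphi'}\bigr)
 \leq\bigl(C+2|\operatorname{Im}\zeta|\bigr)E.
\]
Since $E(0)=|\zeta|^2$, we get
$|\varphi_{\zeta^2}(s)|\leq C'e^{r_0|\operatorname{Im}\zeta|}$ for
$s\leq r_0$. Integration by parts shows that
$\lambda^N\widehat\kappa(\lambda)$ is the transform of the $N$th radial
Laplacian of $\kappa$. Hence, for every $N$,
\[
 |\widehat\kappa(\zeta^2)|
 \leq C_N(1+|\zeta|)^{-N}e^{r_0|\operatorname{Im}\zeta|}.
\]
The classical Paley--Wiener theorem gives \eqref{PW}.

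If $\Delta_Xu=\lambda u$, the divergence theorem shows that the mean of
$u$ over the sphere of radius $s$ about $x$ solves the equation
defining $\varphi_\lambda$. It therefore equals
$\varphi_\lambda(s)u(x)$. Thus the operator with kernel $\kappa(d)$
multiplies $u$ by $\widehat\kappa(\lambda)$.
\end{proof}

\section{The spectrum bounds the volumes of balls}\label{sec:balls}

\begin{proposition}\label{balls}
On any closed manifold, every $f\in\mathcal P_r$ with $f(0)=1$ satisfies
\begin{equation}\label{HS}
 \iint\Bigl(K_f(x,y)-\frac{\one_{d(x,y)<r}}{v(x,r)}\Bigr)^2d\mu\,d\mu
 =\sum_jf(\lambda_j)^2-\int_M\frac{d\mu(x)}{v(x,r)}.
\end{equation}
Consequently
\begin{equation}\label{chain}
 \Lambda_M(r)\geq\int_M\frac{d\mu(x)}{v(x,r)}\geq\frac1{H_M(r)}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$, expand the square and integrate in $y$. By
Lemma~\ref{finite}, $K_f(x,\cdot)$ has integral one over $B(x,r)$. The
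mixed term therefore contributes $-2/v(x,r)$, and the last term
contributes $1/v(x,r)$. This proves \eqref{HS} and the first inequality
in \eqref{chain}. The second is Jensen's inequality.
\end{proof}

Together with \eqref{mean}, this proves the two inequalities in
Theorem~\ref{universal}.

\begin{proposition}\label{sharp}
If $X$ is locally harmonic, then $\Lambda_X(r)=1/H_X(r)$ for
$r\leq\inj X$. If $X$ is a compact rank-one symmetric space, this holds
for every $r>0$, and $\sigma(X)=\md(X)$.
\end{proposition}

\begin{proof}
For $r\leq\inj X$ we have $v(x,r)=H_X(r)$. Choose even functions
$\kappa_j\in C_c^\infty(-r,r)$ with $\int_0^r\kappa_j\theta\,ds=1$
which converge to the constant $1/H_X(r)$ in $L^2((0,r),\theta\,ds)$.
By Lemma~\ref{transform}, the functions $\widehat\kappa_j$ are
admissible in \eqref{sigma}, and the left side of \eqref{HS} tends to
zero along them. This proves the first statement. If
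$\inj X=\diam X=D$, then $H_X(D)=1$, so $\Lambda_X(D)=1$. Both functions
remain equal to $1$ for $r\geq D$.
\end{proof}

\section{Equality forces a rank-one symmetric space}
\label{sec:equality}

Assume in this section that $\md(M)=\sigma(M)$. Then $1/\Lambda_M=H_M$
almost everywhere. Since $1/\Lambda_M$ is monotone and $H_M$ is
continuous, they agree everywhere. Equality in Jensen's inequality
gives $v(x,r)=H_M(r)$ for every $x$. By \eqref{HS}, for each $r>0$
there are $f_j\in\mathcal P_r$ with $f_j(0)=1$ and
\begin{equation}\label{limit}
 K_{f_j}\longrightarrow\frac{\one_{d<r}}{H_M(r)}
 \quad\text{in }L^2(M\times M).
\end{equation}

\subsection{Small radii give local harmonicity}

\begin{lemma}\label{harmonic}
The manifold $M$ is locally harmonic.
\end{lemma}

\begin{proof}
Fix $x$ and $R<\inj M$, and let $u\in C^\infty(M)$ be harmonic on
$B(x,R)$. For $r<R$, Lemma~\ref{finite} gives $f_j(\Delta)u=u$ on
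$B(x,R-r)$. By \eqref{limit}, the mean of $u$ over $B(x',r)$ is $u(x')$
for almost every $x'$ in that ball. By continuity this holds at
$x'=x$. Differentiating in $r$, we see that the mean of $u$ over
$\partial B(x,r)$ is also $u(x)$.

We finish with Willmore's argument \cite{Willmore}. Let $\mathfrak h$
be the mean curvature of $\partial B(x,R)$, that is, the logarithmic
radial derivative of the volume density, and let
$\overline{\mathfrak h}$ be its average. Differentiate the spherical
mean at $r=R$ from the left. The flux of $\nabla u$ vanishes, so
\[
 \int_{\partial B(x,R)}(\mathfrak h-\overline{\mathfrak h})\,u=0.
\]
Solve the Dirichlet problem with boundary value
$\mathfrak h-\overline{\mathfrak h}$, and let $u$ be a smooth extension
of the solution. Then $\mathfrak h=\overline{\mathfrak h}$. Thus the
density about $x$ is radial. It is independent of $x$ because $v(x,r)$
is.
\end{proof}

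We use the following known facts. A locally harmonic metric is
Einstein \cite[Chapter 6]{Besse}, hence analytic \cite{DK}. By
Allamigeon's theorem \cite{Allamigeon}, its universal cover
$\widetilde M$ either is compact or has exponential maps which are
diffeomorphisms with radial density. In the compact case
$\widetilde M$ is a rank-one symmetric space, by Szab\'o's theorem
\cite{Szabo}.

Put $\widetilde D=\diam\widetilde M\in(0,\infty]$. In both cases the
exponential maps of $\widetilde M$ are diffeomorphisms on open balls of
radius $\widetilde D$. On these balls, averaging over concentric
spheres commutes with the Laplacian, whose radial part does not depend
on the centre. So for $r<\widetilde D$ and $f\in\mathcal P_r$, the
kernel of $f(\Delta_{\widetilde M})$ is a function of distance.
Summing over deck transformations gives a function $k_f$ such that
\begin{equation}\label{images}
 K_f(x,y)=\sum_{\substack{\xi\in T_xM,\ |\xi|<r\\ \exp_x\xi=y}}
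            k_f(|\xi|).
\end{equation}

\subsection{Larger radii exclude an early cut point}

\begin{lemma}\label{blaschke}
We have $\inj M=\diam M$.
\end{lemma}

\begin{proof}
Suppose that $\iota=\inj M<\diam M$. Note that
$\diam M\leq\widetilde D$. The map
$\mathcal E(x,\xi)=(x,\exp_x\xi)$ is a local diffeomorphism on
$\{|\xi|<\widetilde D\}$.

Choose a unit vector $\omega_0$ whose geodesic minimizes beyond time
$\iota$. For $0\leq s\leq\iota$, no other vector of length at most
$\iota$ has the same image under $\mathcal E$ as $s\omega_0$. Indeed,
such a vector would give a second minimizing geodesic to a point before
the cut point. By compactness and the local injectivity of
$\mathcal E$, there are $r\in(\iota,\diam M)$ and a neighbourhood $W$ of
$\omega_0$ in $SM$ with the following property: for $\omega\in W$ and
$0\leq s<r$, no other vector of length less than $r$ has the same image
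as $s\omega$.

Apply \eqref{limit} with this $r$. At the pairs $\mathcal E(s\omega)$
the sum \eqref{images} has one term. Hence
\[
 k_{f_j}\longrightarrow\frac1{H_M(r)}
 \quad\text{in }L^2((0,r),\theta\,ds),
\]
where $\theta$ is the radial density. Let $N_r(x,y)$ be the number of
terms in \eqref{images}. The change of variables formula now gives
$K_{f_j}\to N_r/H_M(r)$ in $L^1(M\times M)$. Comparison with
\eqref{limit} shows that $N_r\leq1$ almost everywhere.

On the other hand, there are no conjugate points at distance $\iota$.
So two distinct vectors of length $\iota$ have the same image under
$\mathcal E$. Since $\mathcal E$ is a local diffeomorphism at both,
$N_r\geq2$ on a nonempty open set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
By Propositions~\ref{balls} and \ref{sharp}, it remains to identify $M$
in the equality case. A manifold with $\inj=\diam$ is simply connected
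or diffeomorphic to $\RP^n$ \cite[Chapters 5 and 7]{Besse}. Thus
$\widetilde M$ is compact, and hence is a rank-one symmetric space. If
$M\ne\widetilde M$, then $\widetilde M$ is a round sphere. The deck
group is generated by a free isometric involution, which is the
antipodal map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Isospectrality and Proposition~\ref{sharp} give
$1/\Lambda_M=1/\Lambda_X=H_X$ and $\sigma(M)=\md(X)$.
Theorem~\ref{universal} gives both inequalities. If $\md(M)=\md(X)$,
then $M$ is a compact rank-one symmetric space with $H_M=H_X$. By
\eqref{density}, the derivative of this function determines $(n,a,D)$.
Hence $M$ is isometric to $X$.
\end{proof}

\section{The spherical spectrum determines the antipodal heat kernel}
\label{sec:antipodal}

In this section and the next, $M$ is isospectral to the unit sphere
$S^n$. By Weyl's law it has dimension $n$ and the volume of $S^n$. Let
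$\nu_k=k(k+n-1)$, and let $m_k$ be its multiplicity on $S^n$, so that
$m_k\sim ck^{n-1}$. Write $\Pi_k(x,y)$ for the kernel of the projection
onto the $\nu_k$-eigenspace of $M$. Let $p_t(x,y)$ be the heat kernel
of $M$, and $q_t(r)$ the heat kernel of $S^n$ at distance $r$.

Since $e^{2\pi i\sqrt{\nu_k}}\to(-1)^{n-1}$, the operator
$e^{2\pi i\sqrt\Delta}$ is a scalar modulo compact operators. By
Egorov's theorem the geodesic flow of $M$ therefore satisfies
\begin{equation}\label{period}
 G^{2\pi}=I;
\end{equation}
see \cite{DG} or \cite[Lemma 3.1]{LiuXuZhi}. We write $\gamma_\omega$
for the geodesic with initial unit velocity $\omega$.

\begin{lemma}\label{exact}
If $d(x,y)=\pi$, then $\Pi_k(x,y)=(-1)^km_k$ for every $k$. In
particular,
\begin{equation}\label{heat}
 p_t(x,y)=q_t(\pi)\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Taking $t=1/\nu_k$ in the bound $p_t(z,z)\leq Ct^{-n/2}$ gives
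$\Pi_k(z,z)=O(k^n)$. By Cauchy--Schwarz,
\begin{equation}\label{growth}
 \Pi_k(x,y)=O(k^n).
\end{equation}
Let $o,o'$ be opposite poles of $S^n$. Let
$Z_k=\varphi_{\nu_k}(d(o,\cdot))$ be the zonal harmonic with
$Z_k(o)=1$. Then
\[
 T=\sum_k\Pi_k(x,y)Z_k
\]
is an $O(n)$-invariant distribution on $S^n$. For real even
$\kappa\in C_c^\infty(-\pi,\pi)$, Lemma~\ref{transform} on $S^n$ gives
$\widehat\kappa\in\mathcal P_\pi$. Lemma~\ref{finite} on $M$ then gives
\[
 \langle T,\kappa(d(o,\cdot))\rangle
 =\sum_k\widehat\kappa(\nu_k)\Pi_k(x,y)=K_{\widehat\kappa}(x,y)=0.
\]
By invariance, $T$ is supported at $o'$.

An invariant distribution supported at $o'$ has the form
$Q(\Delta_{S^n})\delta_{o'}$ for a polynomial $Q$. To see this, note
that its leading symbol is a multiple of a power of $|\xi|^2$, and
induct on the order. Since $\delta_{o'}=\sum_k(-1)^km_kZ_k$, we obtain
\[
 \Pi_k(x,y)=(-1)^km_kQ(\nu_k).
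\]
By \eqref{growth}, $Q(\nu_k)=O(k)$, so $Q$ is constant. Finally,
$\Pi_0=1$ gives $Q=1$.
\end{proof}

\begin{lemma}\label{focus}
If $d(x,y)=\pi$, then $\gamma_\omega(\pi)=y$ for every $\omega\in S_xM$.
\end{lemma}

\begin{proof}
Put $\rho=(n-1)/2$ and
$\mathcal J=\exp\bigl(i\pi(\sqrt{\Delta+\rho^2}-\rho)\bigr)$. This
unitary operator acts by $(-1)^k$ on the $\nu_k$-eigenspace. Let
$u_t=p_t(x,\cdot)$ and $u_t'=p_t(y,\cdot)$. Lemma~\ref{exact} gives
\[
 \langle\mathcal Ju_t,u_t'\rangle=\sum_km_ke^{-2t\nu_k}=q_{2t}(0).
\]
As $t\downarrow0$, both $\|u_t\|^2=p_{2t}(x,x)$ and
$\|u_t'\|^2=p_{2t}(y,y)$ are asymptotic to $q_{2t}(0)$. Therefore
$\|\mathcal Ju_t-u_t'\|=o(\|u_t\|)$.

Choose a smooth function $\chi\geq0$ vanishing only at $y$. Since the
mass of $|u_t'|^2$ concentrates at $y$,
\[
 \langle\mathcal J^*\chi\mathcal Ju_t,u_t\rangle=o(\|u_t\|^2).
\]
By Egorov's theorem, $\mathcal J^*\chi\mathcal J$ is a
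pseudodifferential operator of order zero with principal symbol
$\chi(\gamma_\omega(\pi))$. The sign of the time is immaterial by
\eqref{period}. Up to a relative $L^2$ error tending to zero, $u_t$ is a
Euclidean Gaussian in normal coordinates at $x$. Hence the left side,
divided by $\|u_t\|^2$, converges to the mean of this symbol over
$S_xM$. The mean is therefore zero, and the symbol is continuous and
nonnegative. So it vanishes on $S_xM$.
\end{proof}

Thus every geodesic from $x$ minimizes up to time $\pi$, and
\begin{equation}\label{suspension}
 d(x,z)+d(z,y)=\pi\qquad(z\in M).
\end{equation}
The map $\exp_x$ is a diffeomorphism from the open ball of radius $\pi$
onto $M\setminus\{y\}$, and the same holds with $x$ and $y$ exchanged.
The \emph{direction map}
\[
 \Psi:S_xM\longrightarrow S_yM,\qquad
 \Psi(\omega)=\dot\gamma_\omega(\pi),
\]
is a diffeomorphism.

\begin{lemma}\label{linear}
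If $P$ accumulates at $x$ in $n-1$ linearly independent directions,
then $x\in P$, and the direction map at $x$ is the restriction of a
linear isometry.
\end{lemma}

\begin{proof}
The set $P$ is closed, so there is a point $y$ with $d(x,y)=\pi$. Let
$x_j=\exp_x(\varepsilon_j\xi_j)\in P$, with $\xi_j\to\xi$, and choose
$y_j$ with $d(x_j,y_j)=\pi$. Applying \eqref{suspension} to both pairs
gives
\[
 d(y,y_j)=\pi-d(x,y_j)=d(x,x_j)=\varepsilon_j.
\]
After passing to a subsequence, $y_j=\exp_y(\varepsilon_j\eta_j)$ with
unit vectors $\eta_j\to\eta$.

Fix $\omega\in S_xM$ and put $z=\gamma_\omega(\pi/2)$. The function
$d(z,\cdot)$ is smooth near $x$ and near $y$, with gradients $-\omega$
and $\Psi(\omega)$ at these points. Expanding
$d(z,x_j)+d(z,y_j)=\pi$ to first order in $\varepsilon_j$ yields
\begin{equation}\label{angle}
 \langle\xi,\omega\rangle=\langle\eta,\Psi(\omega)\rangle
 \qquad(\omega\in S_xM).
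\end{equation}
The choice $\omega=\xi$ shows that $\eta=\Psi(\xi)$.

By \eqref{angle}, the $n-1$ given directions and their images under
$\Psi$ have the same Gram matrix. Choose a linear isometry $O$ which
agrees with $\Psi$ on them. By \eqref{angle} again, $O^{-1}\Psi$
preserves the orthogonal projection onto the hyperplane they span. So
it sends each $\omega$ to itself or to its mirror image in that
hyperplane. By continuity the choice is constant on each open
hemisphere, and by injectivity it is the same on both. Hence
$O^{-1}\Psi$ is the identity or a reflection.
\end{proof}

\section{The antipodal heat kernel and periodicity determine the metric}
\label{sec:metric}

\begin{proposition}\label{onepair}
Let $M$ be isospectral to $S^n$. Suppose that $d(x,y)=\pi$ for one pair
of points whose direction map is the restriction of a linear isometry.
Then $M$ is isometric to $S^n$.
\end{proposition}

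We first fix coordinates. Since
\[
 \exp_x(r\omega)=\exp_y\bigl(-(\pi-r)\Psi(\omega)\bigr)
\]
and $\Psi$ is a linear isometry, the polar coordinates $(r,\omega)$
identify $M$ smoothly with $S^n$. This identification preserves normal
coordinates at both poles. Write
\[
 g=dr^2+g_r,\qquad d\mu=e^w\,d\mu_0,
\]
where $\mu_0$ is the normalized round measure and $w\in C^\infty(M)$.
We regard $g_r$ as a positive symmetric endomorphism of $\omega^\perp$.
The two total volumes agree, and in normal coordinates the two metrics
agree to first order at each pole. Therefore
\begin{equation}\label{polar}
 \det g_r=e^{2w}\sin^{2n-2}r,\qquad
 g_r=\sin^2r\,\bigl(I+O(\sin^2r)\bigr),\qquad w=O(\sin^2r).
\end{equation}
A bar will denote the uniform average over $\omega\in S^{n-1}$. We
estimate the finite number
\[
 \mathcal W=\int_0^\pi\frac{\overline w(r)}{\sin^2r}\,dr
\]
in two ways.

\subsection{The heat kernel gives one sign}

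\begin{lemma}\label{upper}
We have
$\displaystyle\int_0^\pi\overline{|\nabla w|^2}\,dr=-2(n-1)\mathcal W$.
\end{lemma}

\begin{proof}
Let $Lu=\Delta u+\langle\nabla w,\nabla u\rangle$. This is the
self-adjoint operator on $L^2(\mu_0)$ with quadratic form
$\int|\nabla u|_g^2\,d\mu_0$. In polar coordinates,
\begin{equation}\label{L}
 L=-\partial_r^2-(n-1)\cot r\,\partial_r
   -\operatorname{div}_{S^{n-1}}\bigl(g_r^{-1}\nabla_{S^{n-1}}\bigr).
\end{equation}
A direct calculation gives
\begin{equation}\label{U}
 e^{w/2}\Delta e^{-w/2}=L+U,\qquad
 U=-\tfrac12Lw+\tfrac14|\nabla w|^2.
\end{equation}
Since $w(x)=w(y)=0$, the heat kernel of $L+U$ with respect to $\mu_0$
takes the value $p_t(x,y)$ at $(x,y)$. By \eqref{L}, $L$ agrees with the
round Laplacian on functions of $r$. Its heat kernels based at $x$ and
at $y$ are therefore $q_t(r)$ and $q_t(\pi-r)$.

Expand the heat kernel of $L+U$ in its Duhamel series. By positivity
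and the semigroup law, the term of order $\ell$ at $(x,y)$ is bounded
in absolute value by $q_t(\pi)(t\|U\|_\infty)^\ell/\ell!$. Hence
\begin{equation}\label{duhamel}
 \frac{p_t(x,y)}{q_t(\pi)}
 =1-t\int_0^1\!\!\int_MU\,d\beta_{t,\tau}\,d\tau+O(t^2),
 \qquad
 d\beta_{t,\tau}
 =\frac{q_{\tau t}(r)\,q_{(1-\tau)t}(\pi-r)}{q_t(\pi)}\,d\mu_0.
\end{equation}
Each $\beta_{t,\tau}$ is a rotation-invariant probability measure.
Varadhan's formula $4t\log q_t(r)\to-r^2$ holds uniformly in $r$
\cite{Varadhan}. For fixed $0<\tau<1$, the density of $\beta_{t,\tau}$
is thus
\[
 \exp\Bigl(-\frac{(r-\tau\pi)^2}{4t\tau(1-\tau)}+o(1/t)\Bigr).
\]
So $\beta_{t,\tau}$ converges weakly to the uniform measure on
$\{r=\tau\pi\}$. The left side of \eqref{duhamel} equals $1$ by
\eqref{heat}. Subtracting $1$, dividing by $t$ and using bounded
convergence, we obtain
\[
 \int_0^\pi\overline U\,dr=0.
\]

The angular term in \eqref{L} has average zero, so
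\[
 \overline U=\tfrac12\overline w''+\tfrac{n-1}2\cot r\,\overline w'
             +\tfrac14\overline{|\nabla w|^2}.
\]
Both $\overline w'$ and $\overline w\cot r$ vanish at the poles.
Integration by parts gives
$0=\frac{n-1}2\mathcal W+\frac14\int_0^\pi\overline{|\nabla w|^2}\,dr$,
as required.
\end{proof}

\subsection{Periodic Jacobi fields give the opposite sign}

By \eqref{polar}, the integrand in
\[
 b(\omega)=\int_0^\pi\Bigl(g_r^{-1}-\frac I{\sin^2r}\Bigr)dr
\]
is bounded. Thus $b(\omega)$ is a symmetric endomorphism of
$\omega^\perp$.

\begin{lemma}\label{odd}
For every $\omega$ we have $b(\omega)+b(-\omega)=0$.
\end{lemma}

\begin{proof}
Work in a parallel normal frame along $\gamma_\omega$. Let $A$ be the
Jacobi tensor with $A(0)=0$ and $A'(0)=I$. Then $g_r=A^TA$, and $A^TA'$
is symmetric. For $0<r<\pi$ put
\[
 Z(r)=\cot r\,I-\int_0^r\Bigl(g_s^{-1}-\frac I{\sin^2s}\Bigr)ds,
 \qquad C_\omega=AZ.
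\]
Since $Z'=-(A^TA)^{-1}$, we have $C_\omega'=A'Z-(A^T)^{-1}$. The
symmetry of $A^TA'$ then gives $C_\omega''=A''Z$. So $C_\omega$ is a
Jacobi tensor, and it extends smoothly to both endpoints.

Near $r=0$ we have $A=rI+O(r^3)$ and $Z=I/r+O(r)$. Hence
$C_\omega(0)=I$ and $C_\omega'(0)=0$. At the other end, $A(\pi)=0$ and
$A'(\pi)=d\Psi_\omega=\Psi|_{\omega^\perp}$. Therefore
\[
 A(\pi-s)=-s\Psi+O(s^3),\qquad
 Z(\pi-s)=-\frac Is-b(\omega)+O(s).
\]
Multiplying these expansions shows that
$C_\omega'(\pi)=-\Psi b(\omega)$, as a map from $\omega^\perp$ to
$T_yM$.

Let $e\perp\omega$, and let $Y$ be the Jacobi field along
$\gamma_\omega$ with $Y(0)=e$ and $Y'(0)=0$. For $0\leq r\leq\pi$ we
have $Y(r)=C_\omega(r)e$ and $Y(-r)=C_{-\omega}(r)e$. Consequently
\[
 Y'(\pi)=-\Psi b(\omega)e,\qquad Y'(-\pi)=\Psi b(-\omega)e.
\]
By \eqref{period}, every normal Jacobi field has period $2\pi$. The two
vectors are therefore equal.
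\end{proof}

\begin{proof}[Proof of Proposition~\ref{onepair}]
The arithmetic--geometric mean inequality and \eqref{polar} give
\begin{equation}\label{amgm}
 \tr g_r^{-1}\geq\frac{(n-1)e^{-2w/(n-1)}}{\sin^2r}
              \geq\frac{n-1-2w}{\sin^2r}.
\end{equation}
By Lemma~\ref{odd}, $\tr b$ has average zero. Subtracting
$(n-1)/\sin^2r$ from \eqref{amgm} and integrating, we find
$0\geq-2\mathcal W$. Thus $\mathcal W\geq0$, and Lemma~\ref{upper}
forces $\nabla w=0$. Since $w(x)=0$, we have $w\equiv0$.

Now $\tr g_r^{-1}-(n-1)/\sin^2r$ is nonnegative and has integral zero.
So equality holds everywhere in \eqref{amgm}, and $g_r=\sin^2r\,I$.
This is the round metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
The first assertion follows from Lemma~\ref{linear} and
Proposition~\ref{onepair}.

For the second, suppose that at every point of $P$ the directions of
accumulation lie in a subspace of dimension $n-2$. Work in a chart and
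fix a countable dense family of such subspaces. For each $x\in P$ there
are a member $V$ of the family and an integer $j$ such that
\[
 |\operatorname{pr}_{V^\perp}(x'-x)|\leq|\operatorname{pr}_V(x'-x)|
 \qquad(x'\in P,\ |x'-x|<1/j).
\]
A set of diameter less than $1/j$ whose points share the pair $(V,j)$
is a Lipschitz graph over a subset of $V$. Countably many such sets
cover $P$, so its Hausdorff dimension is at most $n-2$.
\end{proof}

Linearity of $\Psi$ enters through \eqref{polar}; without it the
integral defining $b$ can diverge at $y$. For this reason the argument
does not show that the single condition $\diam M=\pi$ is sufficient.

\section{Consequences: the deficit, stability, and other models}
\label{sec:consequences}

\subsection{An exact formula for the deficit}

Let $X$ be a compact rank-one symmetric space of diameter $D$, and put
\[
 F_r(\lambda)=\int_0^r\varphi_\lambda(s)\theta(s)\,ds\qquad(0<r<D).
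\]

\begin{proposition}[The deficit as a sum of squares]\label{deficit}
If $\Spec(M)=\Spec(X)$, then
\[
 \md(X)-\md(M)
 =\int_0^D\bigl\|K_{F_r}-\one_{d<r}\bigr\|_{L^2(M\times M)}^2\,dr.
\]
\end{proposition}

\begin{proof}
Approximate $\one_{[0,r)}$ in $L^2(\theta\,ds)$ by even functions
$\kappa_j\in C_c^\infty(-r,r)$. On $X$ the operators
$\widehat\kappa_j(\Delta)$ converge to $F_r(\Delta)$ in
Hilbert--Schmidt norm. By isospectrality they do so on $M$ as well.
Thus on $M$ the kernel $K_{F_r}$ vanishes almost everywhere on
$\{d\geq r\}$. Its integral is $F_r(0)=H_X(r)$. Its squared norm,
computed on $X$, is also $H_X(r)$. It follows that
\[
 \|K_{F_r}-\one_{d<r}\|^2=H_X(r)-2H_X(r)+H_M(r).
\]
Since $H_M(D)\geq H_X(D)=1$, integration over $(0,D)$ and \eqref{mean}
give the result.
\end{proof}

\subsection{Stability for the sphere}

\begin{proposition}[A dimension-free estimate]\label{stability}
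Let $M$ be isospectral to the unit sphere $S^n$. Let $u_0,\ldots,u_n$
be an $L^2(\mu)$-orthonormal basis of its first nontrivial eigenspace,
and put $\Phi=(u_0,\ldots,u_n)/\sqrt{n+1}$. Then
\[
 \iint\bigl(\langle\Phi(x),\Phi(y)\rangle-\cos d(x,y)\bigr)^2d\mu\,d\mu
 \leq\frac\pi2\Bigl(\frac\pi2-\md(M)\Bigr).
\]
\end{proposition}

\begin{proof}
For $0\leq s\leq\pi$ we have
$\cos s=-1+\int_0^\pi\one_{s<r}\sin r\,dr$. Consider the operator
\[
 -\Pi_0+\int_0^\pi F_r(\Delta)\sin r\,dr.
\]
On $S^n$ its kernel is $\cos d=\Pi_1/(n+1)$. It is a function of
$\Delta$, so on $M$ it also equals $\Pi_1/(n+1)$, whose kernel is
$\langle\Phi(x),\Phi(y)\rangle$. Therefore
\[
 \langle\Phi(x),\Phi(y)\rangle-\cos d(x,y)
 =\int_0^\pi\bigl(K_{F_r}-\one_{d<r}\bigr)(x,y)\sin r\,dr.
\]
Apply Cauchy--Schwarz in $r$ and Proposition~\ref{deficit}.
\end{proof}

When $\md(M)=\pi/2$, the map $\Phi$ is a distance-preserving map into
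$S^n$. It is onto because $M$ is closed and has dimension $n$. So the
spherical case of Theorem~\ref{main} does not need the classification
of harmonic manifolds.

\subsection{Other moments and other models}

Because $H_M\geq H_X$ at every radius, the mean distance in
Theorem~\ref{main} may be replaced by the mean of $\psi(d(x,y))$ for any
one continuous strictly increasing function $\psi$.

Propositions~\ref{balls} and \ref{sharp} also apply when $X$ is a
closed flat manifold or a closed locally symmetric space of negative
curvature. If $M$ is isospectral to such an $X$ and $r\leq\inj X$, then
the harmonic mean of the volumes of the $r$-balls of $M$ is at least
the volume of an $r$-ball of $X$.

Finally, Sections~\ref{sec:antipodal} and \ref{sec:metric} use the
multiplicities of $M$ only to find its dimension and volume.
Theorem~\ref{sphere} therefore holds for every $n$-manifold with the
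volume of $S^n$ whose eigenvalues all belong to the set
$\{k(k+n-1):k\geq0\}$.

\end{document}
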